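# A Zero Knowledge Sumcheck by Padding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa, Forbes, and Spooner constructed an Interactive PCP for sumcheck that is perfect zero knowledge against exponentially many oracle queries, with a simulator that evaluates the summand only once. Their protocol commits to a masking polynomial and opens the commitment with a second masked sumcheck. Its analysis combines an algebraic query lower bound with a hybrid argument.

We give a simpler proof of their theorem. We multiply the summand by one monomial in fresh variables and run a single masked sumcheck on the product. The simulator replaces the summand by a constant, and one translation of the mask shows that this is undetectable. The argument uses only linear algebra and two standard algorithms, whose proofs we include.

**Keywords:** zero knowledge; sumcheck; interactive PCPs; algebraic query complexity

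## 1 Introduction

The sumcheck protocol [LFKN92] reduces a claim $\sum_{\alpha\in H^m}F(\alpha)=a$ about a low-degree polynomial $F$ to a claim about one value $F(c)$. Its messages are partial sums of $F$, which the verifier typically could not compute alone.

Chiesa, Forbes, and Spooner [CFS17] removed this leakage, with no computational assumption. They work in the Interactive PCP (IPCP) model [KR08], where the interaction is preceded by a long string that the verifier may query. In their protocol, even a verifier with an exponential query budget learns only $F(c)$. This theorem drives their zero knowledge protocols for $\mathbf{NEXP}$, $\mathbf{PSPACE}$, and low-depth circuits.

### 1.1 Prior techniques for achieving zero knowledge

In the *masked sumcheck* of Ben-Sasson et al. [BCFGRS17], the oracle is a random polynomial $R$, and the parties run sumcheck on $R+\rho F$ for a random challenge $\rho$. The guarantee is weak: the simulator may need a new value of $F$ for every query to $R$.

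The protocol of [CFS17] hides $R$ as a sum $R(X)=\sum_\beta Z(X,\beta)$. It opens $R(c)$ by a second masked sumcheck, which has its own random polynomial $A$ and its own challenge. Hiding is derived from a rank lower bound that extends [AW09, JKRS09]. The simulator resamples polynomials in mid-protocol and is analyzed through three hybrids. This approach reappears in [CFGS22], and it is the simplest proof of the theorem that we know of.

Later work has other aims. Libra [XZZPS19] uses a much smaller mask, but protects it with a cryptographic commitment. The zero knowledge PCPs of [GOS24, GOS25] remove the interaction, but their sumcheck simulators make many queries to the summand.

### 1.2 Main result: one masked sumcheck suffices

We show that the weak protocol becomes strong when its input is padded with dummy variables.

**Theorem 1.1** (informal version of Theorem 6.2). *Sumcheck has an IPCP whose oracle is one random low-degree polynomial, such that the view of any verifier making fewer than exponentially many queries can be simulated perfectly and efficiently from one value of $F$.*

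The formal statement recovers the main theorem of [CFS17], with the parameters that its proof attains (see Remark 6.3). The proofs compare as follows.

| | [CFS17] | This paper |
|---|---|---|
| Random polynomials | two | one |
| Masked sumchecks | two | one |
| Hiding | rank bound, and equivalence of linear and statistical independence | one vanishing polynomial |
| Simulation | three hybrids | one translation |

Both proofs also use a sampler for random polynomials and a low-degree test. If a square root in the soundness error is acceptable, ours needs no test, and the verifier reads a single oracle entry (Section 6.3).

## 2 Techniques

**Padding.** Take $k$ new variables $Y$ and the monomial $M=(Y_1\cdots Y_k)^\lambda$. The oracle is a random polynomial $Z(X,Y)$ of degree $2\lambda$ in each $Y_j$. We run sumcheck on $Z+\rho FM$. The first $m$ rounds sum over $H$, and the last $k$ rounds extract the coefficient of $Y_j^\lambda$.

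**A translation.** Given fewer than $(\lambda+1)^k$ queries, some polynomial $N(Y)$ vanishes at all of them and contains $M$ with coefficient $1$. Let $w=F(c)$. Suppose that we replace $F$ by the constant $w$, and $Z$ by $Z+\rho(F-w)N$. The answers to the queries do not change, and the polynomial under the sumcheck changes by
$$\rho\,(F-w)\,(N-M).$$
The first $m$ rounds cannot see this change, because they extract the coefficient of $M$. The last $k$ rounds cannot see it, because they set $X=c$. So the simulator may pretend that $F$ is constant. The opening of the mask needs no protection, which is why the second mask disappears.

**What is borrowed.** Masking is from [BCFGRS17], and hiding a mask behind extra variables is from [CFS17]. Sumcheck with general linear functionals in place of sums is standard (cf. [Mei13]). Building $N$ by counting dimensions and then multiplying follows [AW09, JKRS09, CFS17]; our multiplier is a monomial. Simulating from a substitute input is akin to the local simulation in [GOS24, PF26]. Our contribution is the one-mask protocol and its analysis by the displayed identity.

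## 3 Roadmap

Section 4 fixes notation and states the two standard algorithms. Section 5 constructs $N$, and Section 6 proves the theorem. Appendix A proves the two standard lemmas, so no outside result is assumed.

## 4 Preliminaries

### 4.1 Basic notations

Let $\mathbb F$ be a finite field, $H\subseteq\mathbb F$, and $m,d,k,\lambda$ positive integers. Put $n=m+k$ and $D=\max(d,2\lambda)$. We order the variables as $X_1,\dots,X_m,Y_1,\dots,Y_k$. Let $D_i=d$ for $i\le m$ and $D_i=2\lambda$ for $i>m$. We write $\mathcal Z$ for the space of formal polynomials of degree at most $D_i$ in the $i$-th variable, and $M=(Y_1\cdots Y_k)^\lambda$.

For a univariate polynomial $g(T)$ define
$$\sigma_i(g)=\begin{cases}\sum_{h\in H}g(h)& i\le m,\\ \text{the coefficient of }T^\lambda\text{ in }g& i>m.\end{cases}$$
For an $n$-variate polynomial $G$, let $G^{(i)}$ be the result of applying $\sigma_j$ to the $j$-th variable for every $j>i$. Then $G^{(n)}=G$, and
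$$\sigma_i\big(G^{(i)}(r_1,\dots,r_{i-1},T)\big)=G^{(i-1)}(r_1,\dots,r_{i-1}).\tag{1}$$
Note that $G^{(m)}(X)$ is the coefficient of $M$ in $G$, viewed as a polynomial in $Y$. In particular, $(FM)^{(0)}=\sum_{\alpha\in H^m}F(\alpha)$ for every $F(X)$.

Challenges will come from a nonempty set $I\subseteq\mathbb F$. We count a uniform draw from $\mathbb F$ or $I$, or a test of membership in $I$, as one field operation.

### 4.2 Sampling random low-degree polynomials

A *product functional* on $\mathcal Z$ has the form $\psi_1\otimes\cdots\otimes\psi_n$, where $\psi_i$ acts on the $i$-th variable and is given by its values on $1,T,\dots,T^{D_i}$. The following is an online form of the Raz–Shpilka algorithm [RS05], which serves the same purpose in [BW04, BCFGRS17].

**Lemma 4.1.** *There is a deterministic algorithm that receives product functionals one at a time. On receiving the $t$-th, it uses $O(nDt^2)$ field operations to write it as a linear combination of the earlier ones, or to determine that it is not one.*

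### 4.3 Low-degree testing and self-correction

The next lemma is classical [BFL91, FGLSS96, FHS94, RS96].

**Lemma 4.2.** *Suppose $|\mathbb F|\ge 4nD$. There is a randomized non-adaptive algorithm $\mathsf{Read}^f(r)$, for $f\colon\mathbb F^n\to\mathbb F$ and $r\in\mathbb F^n$, that runs in time $\mathrm{poly}(n,D,\log|\mathbb F|)$ and space $O(n\log|\mathbb F|)$ and satisfies the following.*

1. *If $f$ is a polynomial of individual degree at most $D$, it always outputs $f(r)$.*
2. *For every $f$ there is a polynomial $Z$ of individual degree at most $D$ such that, for every $r$, the output lies in $\{Z(r),\bot\}$ except with probability $1/|\mathbb F|$.*

### 4.4 Zero knowledge for Interactive PCPs

In an IPCP the prover sends an oracle and then interacts with the verifier. A malicious verifier may be computationally unbounded and may query the oracle adaptively at any time. It is *$b$-query* if it makes fewer than $b$ queries. Its *view* consists of its coins, the prover's messages, and the oracle's answers. A *straightline* simulator supplies these messages and answers without rewinding the verifier or seeing its coins.

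## 5 Algebraic query complexity of the middle coefficient

The next lemma says that few evaluations cannot determine the coefficient of $M$. It is all the query complexity that we need.

**Lemma 5.1.** *For every $B\subseteq\mathbb F^k$ with $|B|<(\lambda+1)^k$, there is a polynomial $N(Y)$ of individual degree at most $2\lambda$ that vanishes on $B$ and in which $M$ has coefficient $1$.*

*Proof.* The polynomials of individual degree at most $\lambda$ form a space of dimension $(\lambda+1)^k>|B|$, so some nonzero $p$ among them vanishes on $B$. Scale $p$ so that one of its monomials $Y^e$ has coefficient $1$. This monomial divides $M$. Take $N=p\cdot(M/Y^e)$. ∎

## 6 Zero knowledge sumcheck from padding

An instance is a tuple $(\mathbb F,m,d,H,a)$ with $md<|\mathbb F|/2$. The prover has oracle access to an $m$-variate polynomial $F$ of individual degree at most $d$, and the verifier has no access to $F$. We use the notion of security from [CFS17].

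**Definition 6.1.** An IPCP for sumcheck is *$b$-strong perfect zero knowledge with soundness error $\varepsilon$* if its verifier either rejects or outputs a claim "$F(c)=w$", and the following hold.

- **Completeness.** If $F$ sums to $a$ on $H^m$, the honest prover always makes the verifier output a true claim.
- **Soundness.** If it does not, then for every prover and oracle the verifier outputs a true claim with probability at most $\varepsilon$.
- **Zero knowledge.** There is a straightline simulator that makes at most one query to $F$ and, whenever $F$ sums to $a$, produces exactly the distribution of the view of any $b$-query verifier. Its running time is polynomial in the parameters and in the number of queries made.

**Theorem 6.2** (Strong PZK Sumcheck). *For all positive integers $\lambda\le|\mathbb F|$ and $k$, and every nonempty $I\subseteq\mathbb F$, there is a $(\lambda+1)^k$-strong perfect zero knowledge IPCP $(P,V)$ for sumcheck with soundness error*
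$$\frac{4nD}{|I|}=O\!\left(\frac{(m+k)(d+\lambda)}{|I|}\right)$$
*and the following parameters.*

- *Oracle round: $P$ sends the evaluation table of a uniformly random $Z\in\mathcal Z$.*
- *Interactive proof: there are $m+k+1$ public-coin rounds. $V$ sends $m+k+1$ field elements, and $P$ sends $m(d+1)+k(2\lambda+1)+2$.*
- *Queries: after the interaction, $V$ makes $\mathrm{poly}(\log|\mathbb F|,m,d,k,\lambda)$ non-adaptive queries.*
- *Prover: $P$ runs in time $|\mathbb F|^{O(m+k)}$ and space $\mathrm{poly}(\log|\mathbb F|,(d+1)^m,(\lambda+1)^k,|H|)$.*
- *Verifier: $V$ runs in time $\mathrm{poly}(\log|\mathbb F|,m,d,|H|,k,\lambda)$ and space $O((m+k)\log|\mathbb F|)$.*

*The simulator's query to $F$ lies in $I^m$. Against a verifier making at most $q\ge1$ queries, it runs in time $\mathrm{poly}(\log|\mathbb F|,m,d,|H|,k,\lambda)\cdot q^3$. It does not use $a$ before the verifier's first message.*

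**Remark 6.3** (comparison with the statement in [CFS17]). There the query bound is $\lambda^k$, and the oracle also contains an independent random polynomial $A(Y)$. To obtain that exact format, append $A$ and never use it. The simulator answers queries to $A$ with a second copy of Lemma 4.1.

The statement printed there omits $\lambda$ from the prover's communication, and omits $k$ and $\lambda$ from the number of queries. Its protocol incurs both costs, since it sends $k$ polynomials of degree $2\lambda$ and tests a polynomial in $m+k$ variables. We display this dependence and do not claim to remove it. Likewise, both provers store $Z$, so we write $(d+1)^m$ and $(\lambda+1)^k$ for its $d^m$ and $\lambda^k$. This matters only when $d$ or $\lambda$ equals $1$.

The proof has two steps. In Step 1 the oracle is promised to be a low-degree polynomial. Step 2 removes the promise.

### 6.1 Step 1

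**Construction 6.4.** The oracle is a uniformly random $Z\in\mathcal Z$.

1. $P$ sends $z=Z^{(0)}$, and $V$ replies with a uniform $\rho\in\mathbb F$. Put $Q=Z+\rho FM$ and $v_0=z+\rho a$.
2. For $i=1,\dots,n$:
   - $P$ sends the $D_i+1$ coefficients of $g_i(T)=Q^{(i)}(r_1,\dots,r_{i-1},T)$. When $i=m+1$ it also sends $w=F(c)$, where $c=(r_1,\dots,r_m)$.
   - $V$ rejects unless $\sigma_i(g_i)=v_{i-1}$. It replies with a uniform $r_i\in I$ and sets $v_i=g_i(r_i)$.
3. $V$ reads $Z(r)$, where $r=(r_1,\dots,r_n)$. It rejects unless $v_n=Z(r)+\rho w\,M(r_{m+1},\dots,r_n)$. Otherwise it outputs "$F(c)=w$".

The prover stops sending messages if it receives a malformed message or a challenge $r_i\notin I$.

**Lemma 6.5.** *Construction 6.4 is complete. If the oracle is any polynomial of individual degree at most $D$, its soundness error is at most $1/|\mathbb F|+nD/|I|$. It is zero knowledge against $(\lambda+1)^k$-query verifiers, with a simulator as in Theorem 6.2.*

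*Proof.* **Completeness.** We have $Q^{(0)}=z+\rho a=v_0$. By (1), every check passes and $v_i=Q^{(i)}(r_1,\dots,r_i)$ for all $i$. In particular $v_n=Q(r)$, which is the final check.

**Soundness.** Suppose that $(FM)^{(0)}\ne a$. The value $z$ is fixed before $\rho$, so $v_0=Q^{(0)}$ for at most one $\rho$.

Suppose that $v_{i-1}\neq Q^{(i-1)}(r_1,\dots,r_{i-1})$ and that $g_i$ passes its check. By (1), $g_i$ differs from $Q^{(i)}(r_1,\dots,r_{i-1},T)$. Both have degree at most $D$, so they agree at $r_i$ with probability at most $D/|I|$.

Hence, except with probability $1/|\mathbb F|+nD/|I|$, either $V$ rejects or $v_n\ne Q(r)$. In the latter case the final check can pass only if $w\ne F(c)$.

**Zero knowledge.** We generate the view one field element at a time. We adopt the convention that $\rho=0$ until the verifier sends $\rho$, and that $w=0$ until it completes $c\in I^m$.

Each element sent by the prover, other than $w$, reveals $\Phi(Q)$ for a *sumcheck functional* $\Phi$. For a coefficient of $g_i$, this functional maps $G$ to the corresponding coefficient of $G^{(i)}(r_1,\dots,r_{i-1},T)$. For the message $z$, it is $G\mapsto G^{(0)}$, and the revealed value is $z+\rho a$, with the current value of $\rho$.

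Given a partial view and a polynomial $E(X)$, let $\mathrm{Sys}(E)$ be the following linear system in an unknown $Z\in\mathcal Z$:
$$\begin{aligned}Z(\alpha,\beta)&=u&&\text{for each query }(\alpha,\beta)\in\mathbb F^m\times\mathbb F^k\text{ answered with }u,\\ \Phi(Z+\rho EM)&=u&&\text{for each sumcheck functional }\Phi\text{ with revealed value }u.\end{aligned}$$
Thus $\mathrm{Sys}(F)$ says exactly that the honest prover with oracle $Z$ produces this partial view. We first give an inefficient simulator, which uses the constant polynomial $w$ in place of $F$.

> **Simulator.** Follow the prover's schedule and stopping rule. When the verifier completes $c\in I^m$, query $w=F(c)$, and send it when it is due. To produce any other element, draw a fresh uniform solution $Z'$ of $\mathrm{Sys}(w)$. Answer a query $(\alpha,\beta)$ with $Z'(\alpha,\beta)$. For a prover element with functional $\Phi$, send $\Phi(Z'+\rho wM)$.

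Fix the verifier's coins and a partial view that occurs in the real execution. These determine the verifier's messages so far and which element comes next. By induction, it suffices to show that this element has the same conditional distribution in both executions. This is clear for $w$. Any other real element is computed from $Z$, which is conditionally uniform over the solutions of $\mathrm{Sys}(F)$.

Let $B$ be the set of second components $\beta$ of the queries so far, including the pending query if there is one. Then $|B|<(\lambda+1)^k$. Take $N$ from Lemma 5.1, and consider the permutation of $\mathcal Z$ given by
$$Z\ \longmapsto\ Z'=Z+\rho\,(F-w)\,N.$$
Since $N$ vanishes on $B$, the polynomials $Z$ and $Z'$ agree on all these queries. Moreover,
$$(Z'+\rho wM)-(Z+\rho FM)=\rho\,(F-w)\,(N-M).\tag{2}$$
Every past or pending sumcheck functional vanishes on (2):

- The functionals for $z,g_1,\dots,g_m$ depend on $G$ only through $G^{(m)}$, the coefficient of $M$. That coefficient is $0$ in $N-M$.
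- The functionals for $g_{m+1},\dots,g_n$ substitute $X=c$. By the time they are used, $w=F(c)$.

So $Z$ solves $\mathrm{Sys}(F)$ if and only if $Z'$ solves $\mathrm{Sys}(w)$, and the two yield the same next element. The simulation is therefore perfect. The value $a$ enters only through $\rho a$, so it is not used before $\rho$ arrives.

**Efficiency of the simulator.** Point evaluations and sumcheck functionals are product functionals: each factor is an evaluation, a coefficient, or some $\sigma_i$. Thus $\mathrm{Sys}(w)$ has the form $\{\Psi_j(Z')=b_j\}_j$ with product functionals $\Psi_j$. Here $b_j$ is $u$ for a query and $u-\rho w\,\Psi_j(M)$ for a prover element, and $\Psi_j(M)$ is a product of $n$ known field elements. When $\rho$ or $w$ changes, only the $b_j$ need updating.

The simulator needs only one value $\Psi(Z')$ from each draw, so it feeds $\Psi$ to the algorithm of Lemma 4.1. If $\Psi=\sum_j\gamma_j\Psi_j$, then $\Psi(Z')=\sum_j\gamma_jb_j$. Otherwise $\Psi(Z')$ is uniform in $\mathbb F$.

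There are $t\le q+n(D+1)+1$ functionals in all. The total cost is $O(nDt^3)$ field operations, plus $\mathrm{poly}(|H|,D)$ to tabulate the $\sigma_i$. This is the claimed bound. ∎

### 6.2 Step 2

*Proof of Theorem 6.2.* Use Construction 6.4, except that $V$ obtains $Z(r)$ by running $\mathsf{Read}$ on the oracle, and rejects on $\bot$. If $|\mathbb F|<4nD$, the claimed soundness bound is vacuous, and $V$ reads the entry directly.

The prover is unchanged, so zero knowledge is unaffected. Completeness follows from Lemma 4.2(1).

For soundness, fix an arbitrary oracle and let $Z$ be the polynomial that Lemma 4.2(2) assigns to it. The verifier's messages do not depend on the oracle. Except with probability $1/|\mathbb F|$, it either rejects or behaves as in Construction 6.4 with oracle $Z$. By Lemma 6.5 the error is at most $(nD+2)/|I|\le4nD/|I|$.

The counts of rounds and messages can be read off the construction. The prover interpolates $F$ from $(d+1)^m$ values and works with the $(d+1)^m(2\lambda+1)^k$ coefficients of $Z$ and $Q$, which gives its time and space bounds. The verifier stores $r$ and $O(1)$ other field elements and counters. It draws $r_i$ before reading $g_i$ and reveals it afterwards, so it can accumulate $\sigma_i(g_i)$ and $g_i(r_i)$ one coefficient at a time. Its remaining costs are those of $\mathsf{Read}$. ∎

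### 6.3 Omitting the low-degree test

Theorem 1.1 does not need Step 2 at all, as a second-moment argument shows.

**Proposition 6.6.** *Against an arbitrary oracle $f$, the one-query verifier of Construction 6.4 has soundness error at most $\sqrt{1/|\mathbb F|+nD/|I|}$.*

*Proof.* Suppose that $(FM)^{(0)}\ne a$, and fix a prover, which we may assume deterministic. Let $W_\rho\subseteq I^n$ be the set of $r$ on which $V$ outputs a true claim when its first message is $\rho$. Put
$$u_i^\rho=v_i-\rho\,(FM)^{(i)}(r_1,\dots,r_i),\qquad h_i^\rho=g_i-\rho\,(FM)^{(i)}(r_1,\dots,r_{i-1},T).$$
For $r\in W_\rho$ we have $\sigma_i(h_i^\rho)=u_{i-1}^\rho$, $h_i^\rho(r_i)=u_i^\rho$, and $u_n^\rho=f(r)$.

If $\rho\ne\rho'$, then $u_0^\rho\ne u_0^{\rho'}$. So for $r\in W_\rho\cap W_{\rho'}$ there is a round $i$ in which $h_i^\rho\ne h_i^{\rho'}$ but these polynomials agree at $r_i$. They have degree at most $D$ and are fixed before $r_i$, so this has probability at most $nD/|I|$. By Cauchy–Schwarz, the prover's success probability $\varepsilon$ satisfies
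$$\varepsilon^2\le\Pr_{r,\rho,\rho'}\big[r\in W_\rho\cap W_{\rho'}\big]\le\frac1{|\mathbb F|}+\frac{nD}{|I|}.\qquad∎$$

## A The two standard algorithms: details

We claim no novelty for this appendix. It follows the works cited in Sections 4.2 and 4.3.

### A.1 Proof of Lemma 4.1

Call $\psi_1\otimes\cdots\otimes\psi_i$ the *$i$-prefix* of a product functional. For each $i$ we maintain a list $\mathcal B_i$ of $i$-prefixes, stored as pointers, that is a basis for the span of all $i$-prefixes seen so far. We set $\mathcal B_0=(1)$. Lists change only by appending.

Process the $t$-th functional for $i=1,\dots,n$. Suppose that its $(i-1)$-prefix has coordinate vector $\gamma$ in $\mathcal B_{i-1}$. The tensors $b\otimes e$, for $b\in\mathcal B_{i-1}$ and unit vectors $e\in\mathbb F^{D_i+1}$, are linearly independent and number at most $t(D+1)$. In terms of them, the $i$-prefix has coordinates $\gamma\otimes\psi_i$.

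The members of $\mathcal B_i$ received such coordinates when they arrived, and these remain valid after padding with zeros. We keep these vectors in echelon form, together with the change of basis. One pass of Gaussian elimination, costing $O(Dt^2)$, then either expresses the new prefix in $\mathcal B_i$ or shows it to be independent, in which case we append it. Either way we obtain its coordinates in $\mathcal B_i$. The outcome for $i=n$ is the answer. ∎

### A.2 Proof of Lemma 4.2

Here "low-degree" means of individual degree at most $D$, and distance is relative Hamming distance. Put $\delta=D/|\mathbb F|\le1/(4n)$ and $\theta=1/(20(D+1))$, and fix $D+1$ distinct nodes in $\mathbb F$.

For $f\colon\mathbb F^\ell\to\mathbb F$ with $\ell\le n$, let $L_if$ be the function that, on each line in direction $i$, is the polynomial of degree at most $D$ agreeing with $f$ at the nodes. Let $\eta_i(f)$ be the distance from $f$ to $L_if$, and let $\eta(f)=\sum_i\eta_i(f)$.

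**Claim A.1.** *If $f$ is at distance $\mu\le1/2$ from a low-degree $G$, then $\mu\le8\eta(f)$.*

*Proof.* Let $U$ be the set where $f\ne G$. Start at a uniform point and resample its coordinates one by one. The first and last points are independent, so the walk starts in $U$ and ends outside it with probability $\mu(1-\mu)\ge\mu/2$.

Suppose that step $i$ goes from $x\in U$ to $x'\notin U$. Then either $f\neq L_if$ at $x$ or $x'$, which has probability at most $2\eta_i(f)$, or $L_if-G$ is nonzero at $x\in U$ and zero at $x'$. The latter has probability at most $\mu\delta$, because $L_if-G$ has degree at most $D$ on the line. Summing over $i$ gives $\mu/2\le2\eta(f)+\mu/4$. ∎

**Claim A.2.** *If $\eta(f)\le\theta(1-\delta)^\ell$, then $f$ is within distance $8\eta(f)$ of a low-degree polynomial.*

*Proof.* We induct on $\ell$; the case $\ell=0$ is trivial. For $t\in\mathbb F$, let $e(t)$ be $\eta(f(\cdot,t))$ plus the distance from $f(\cdot,t)$ to $(L_\ell f)(\cdot,t)$. The average of $e$ is $\eta(f)$. Hence the $D+1$ points $t_0,\dots,t_D$ where $e$ is smallest satisfy
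$$e(t_j)\le\eta(f)/(1-\delta)\le\theta(1-\delta)^{\ell-1}.$$
By induction, there are low-degree $G_j$ within distance $8e(t_j)\le8\theta$ of $(L_\ell f)(\cdot,t_j)$. Let $G$ be the low-degree polynomial with $G(\cdot,t_j)=G_j$ for all $j$.

On all but an $8(D+1)\theta=2/5$ fraction of the lines in direction $\ell$, the functions $G$ and $L_\ell f$ agree at every $t_j$, and therefore coincide. So $f$ is within distance $2/5+\theta\le1/2$ of $G$. Apply Claim A.1. ∎

Let $s=\lceil\log_2|\mathbb F|\rceil$ and $\eta^*=1/(30(nD+1))$. Note that $\eta^*\le3\theta/4\le\theta(1-\delta)^n$. The algorithm $\mathsf{Read}^f(r)$ has two phases.

1. Repeat $ns/\eta^*$ times: draw $x\in\mathbb F^n$ and $i\in\{1,\dots,n\}$ uniformly, and output $\bot$ if $f(x)\ne L_if(x)$.
2. Repeat $s$ times: draw $x\in\mathbb F^n$ uniformly, read $f(r+tx)$ at $nD+1$ fixed distinct nonzero values of $t$, and extrapolate to $t=0$ with degree $nD$. Output the result if all repetitions agree, and $\bot$ otherwise.

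A low-degree polynomial has total degree at most $nD$, which gives item 1.

For item 2, suppose first that $\eta(f)>\eta^*$. Then the first phase is passed with probability at most $e^{-s}\le1/|\mathbb F|$, and any $Z$ will do. Otherwise, Claim A.2 gives a low-degree $Z$ within distance $8\eta^*$ of $f$. Each point $r+tx$ is uniform, so each repetition of the second phase yields $Z(r)$ except with probability $8\eta^*(nD+1)<1/2$. A wrong output therefore has probability at most $2^{-s}\le1/|\mathbb F|$.

The queries are non-adaptive. Computing Lagrange coefficients as they are needed, the algorithm stores only $O(n)$ field elements and counters. ∎

## References

- **[AW09]** S. Aaronson, A. Wigderson. Algebrization: a new barrier in complexity theory. *ACM Trans. Comput. Theory*, 2009.
- **[BCFGRS17]** E. Ben-Sasson, A. Chiesa, M. A. Forbes, A. Gabizon, M. Riabzev, N. Spooner. Zero knowledge protocols from succinct constraint detection. *TCC*, 2017. Earlier version: arXiv:1610.03798.
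- **[BFL91]** L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Comput. Complexity*, 1991.
- **[BW04]** A. Bogdanov, H. Wee. A stateful implementation of a random function supporting parity queries over hypercubes. *RANDOM*, 2004.
- **[CFGS22]** A. Chiesa, M. A. Forbes, T. Gur, N. Spooner. Spatial isolation implies zero knowledge even in a quantum world. *J. ACM*, 2022. arXiv:1803.01519.
- **[CFS17]** A. Chiesa, M. A. Forbes, N. Spooner. A zero knowledge sumcheck and its applications. arXiv:1704.02086, 2017.
- **[FGLSS96]** U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM*, 1996.
- **[FHS94]** K. Friedl, Zs. Hátsági, A. Shen. Low-degree tests. *SODA*, 1994.
- **[GOS24]** T. Gur, J. O'Connor, N. Spooner. Perfect zero-knowledge PCPs for #P. *STOC*, 2024. arXiv:2403.11941.
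- **[GOS25]** T. Gur, J. O'Connor, N. Spooner. A zero-knowledge PCP theorem. *STOC*, 2025. arXiv:2411.07972.
- **[JKRS09]** A. Juma, V. Kabanets, C. Rackoff, A. Shpilka. The black-box query complexity of polynomial summation. *Comput. Complexity*, 2009.
- **[KR08]** Y. T. Kalai, R. Raz. Interactive PCP. *ICALP*, 2008.
- **[LFKN92]** C. Lund, L. Fortnow, H. Karloff, N. Nisan. Algebraic methods for interactive proof systems. *J. ACM*, 1992.
- **[Mei13]** O. Meir. IP = PSPACE using error-correcting codes. *SIAM J. Comput.*, 2013.
- **[PF26]** I. Park, C. Fan. Zero knowledge for free up to linear query bounds: quasilinear-size constant-query zero-knowledge PCPs. arXiv:2610.29066, 2026.
- **[RS96]** R. Rubinfeld, M. Sudan. Robust characterizations of polynomials with applications to program testing. *SIAM J. Comput.*, 1996.
- **[RS05]** R. Raz, A. Shpilka. Deterministic polynomial identity testing in non-commutative models. *Comput. Complexity*, 2005.
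- **[XZZPS19]** T. Xie, J. Zhang, Y. Zhang, C. Papamanthou, D. Song. Libra: succinct zero-knowledge proofs with optimal prover computation. *CRYPTO*, 2019.
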